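\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{lemma}{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{example}{{\sc Example}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\title{{\Large\bf Efficient auctions for dichotomous bidders:\\
an impossibility proof with three profiles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malik and Mishra (2021) proved that, with at least three agents and two objects, no
combinatorial auction is Pareto efficient, dominant strategy incentive compatible,
individually rational and free of subsidies if the domain contains all single-minded
preferences, quasilinear or not. We give a short proof of this theorem. It uses five explicit
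preferences, three profiles and two incentive constraints, and it does not need to determine
what the winners pay. We also give short proofs of their three companion theorems, on the
possibility, uniqueness and tightness of the generalized VCG mechanism under positive income
effect.
\end{abstract}

\section{Introduction}

When bidders have quasilinear preferences, the Vickrey-Clarke-Groves (VCG) mechanism
\citep{V61,C71,G73} is Pareto efficient, dominant strategy incentive compatible (DSIC) and
individually rational (IR), and it pays no subsidies. A mechanism with these four properties
is called \emph{desirable}. Once a bidder's willingness to pay depends on her wealth, there may
be no desirable mechanism. \citet{MM21} showed that this happens even when every bidder wants
just one package. We ask the following question about their result.
\begin{quote}
{\sl How much do we need to learn about a mechanism in order to see that it cannot be
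desirable?}
\end{quote}
It turns out that an upper bound on two payments is enough.

\subsection{Dichotomous preferences}

A bidder is \emph{dichotomous} if all that matters to her about a bundle is whether it meets
her requirement. She is \emph{single-minded} if the requirement is that the bundle contain one
particular set of objects. Her attitude to money may exhibit income effects.

The main theorem of Malik and Mishra says that no desirable mechanism exists on a domain
containing all single-minded preferences. Three further theorems complete their picture. A
generalized VCG (GVCG) mechanism is desirable on dichotomous domains with positive income
effect. It is the only desirable mechanism there, provided the quasilinear dichotomous
preferences are present. Finally, one suitable non-dichotomous preference destroys existence.

\subsection{Summary and intuition of results}

We reprove all four theorems in full generality. The statements are due to Malik and Mishra,
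and our contribution lies in the proofs.

For the main theorem we keep their market. Two local bidders want one object each, and a global
bidder wants both. We also keep their final contradiction, in which the global bidder buys out
the local ones. Most of the original proof is spent reaching this point. It shows that each
local bidder pays exactly her VCG price, by locating her winning threshold from above and from
below. The deviations used for this depend on the unknown payment and are drawn from a
continuum of preferences.

We choose preferences that make this work unnecessary. Each local bidder is willing to pay as
much for her object as the global bidder is for the pair. Efficiency then lets the other local
bidder win with any positive bid, so a single fixed low bid caps her payment. Moreover, a fixed
small compensation persuades a local bidder to give up her object, whatever non-negative price
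she was charged. The cap is therefore all that the buy-out needs. The complete argument, in
Appendix \ref{app:imp}, uses no lemma, threshold, limit or small parameter, and does not
mention the VCG mechanism.

For the companion theorems, we use the fact that Pareto efficiency amounts to maximizing a sum
of suitable weights. Possibility follows by comparing these weights with the bids. Uniqueness
follows from a minimal counterexample, which replaces the original sequence of profiles and its
three supporting claims. Tightness follows by comparing two prices, and no longer relies on
uniqueness. Section \ref{sec:lit} discusses earlier work and the ideas we borrow.

\section{Preliminaries}

The model is that of \citet{MM21}. There is a set $N=\{1,\ldots,n\}$ of agents and a set $M$ of
$m$ objects. An \textbf{outcome} for an agent is a pair $(A,t)$, where $A\subseteq M$ is her
bundle and $t\in\mathbb R$ is her payment.

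\subsection{Classical preferences}

A preference $R_i$ is a complete and transitive relation on outcomes, with strict part $P_i$
and indifference part $I_i$.

\begin{defn}
A preference $R_i$ is \textbf{classical} if it has the following properties.
\begin{enumerate}
\item \textbf{Monotonicity.} $(A,t)\,P_i\,(A,t')$ if $t<t'$, and $(A,t)\,R_i\,(A',t)$ if
$A'\subseteq A$.
\item \textbf{Continuity.} All upper and lower contour sets are closed.
\item \textbf{Finiteness.} For each outcome $z$ and bundle $A$, there are $t',t''$ with
$(A,t')\,R_i\,z\,R_i\,(A,t'')$.
\end{enumerate}
\end{defn}

Since $\mathbb R$ is connected, for each $z$ and $A$ these properties give exactly one $t$ with
$(A,t)\,I_i\,z$. The \textbf{willingness to pay} $WP(A,t;R_i)$ is the number $x\ge0$ for which
$(A,t+x)\,I_i\,(\emptyset,t)$.

\subsection{Domains and mechanisms}

An \textbf{allocation} is a list $(A_1,\ldots,A_n)$ of pairwise disjoint bundles, and
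$\mathcal X$ is the set of allocations. An \textbf{outcome profile} consists of an allocation
and a payment for each agent. Its \textbf{revenue} is the sum of the payments. It is
\textbf{Pareto efficient} if no other outcome profile is weakly better for every agent and has
weakly higher revenue, with at least one of these comparisons strict. The competing profile may
contain negative payments.

A \textbf{domain} $\mathcal T$ is a set of classical preferences. A \textbf{mechanism}
$(f,\mathbf p)$ assigns to each $R\in\mathcal T^n$ an outcome profile
$(f_i(R),p_i(R))_{i\in N}$.

\begin{defn}
A mechanism is \textbf{desirable} if the following hold for all $R\in\mathcal T^n$ and $i\in N$.
\begin{enumerate}
\item \textbf{DSIC.} $(f_i(R),p_i(R))\;R_i\;(f_i(R_i',R_{-i}),p_i(R_i',R_{-i}))$ for all
$R_i'\in\mathcal T$.
\item \textbf{Pareto efficiency.} The outcome profile chosen at $R$ is Pareto efficient at $R$.
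\item \textbf{IR.} $(f_i(R),p_i(R))\;R_i\;(\emptyset,0)$.
\item \textbf{No subsidy.} $p_i(R)\ge0$.
\end{enumerate}
\end{defn}

The last two conditions can be written together as
\begin{equation}\label{eq:ir}
0\le p_i(R)\le WP(f_i(R),0;R_i).
\end{equation}

\subsection{A motivating example}

\begin{example}\label{ex}
There are two objects and three agents. Agent 3 is quasilinear and values the pair at 5 and
anything less at 0. Agents 1 and 2 want one object each, and they want different objects.
Either of them has utility $1-t/5$ if she gets her object and pays $t\ge0$. She has utility $-t$
if she pays $t$ and does not get it. Thus she would pay up to 5 for the object. Yet if she is
assigned it at a non-negative price, she is happy to walk away with 1 in cash instead.

Suppose agents 1 and 2 get their objects and each pays at most 1. The seller can cancel both
sales and give each of them 1, at a total cost of at most 4. She can then sell the pair to
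agent 3 for 5. So the original outcome was not Pareto efficient. To turn this into a proof, we
only have to show that a desirable mechanism sells to agents 1 and 2 at prices of at most 1.
\hfill$\lozenge$
\end{example}

\subsection{Dichotomous preferences}

\begin{defn}
A classical preference $R_i$ is \textbf{dichotomous} if there are a non-empty family
$\mathcal S_i$ of non-empty bundles, called \textbf{acceptable}, and a map
$w_i:\mathbb R\to\mathbb R_{++}$ such that, for all $t$, $WP(A,t;R_i)$ equals $w_i(t)$ for
$A\in\mathcal S_i$ and $0$ otherwise. It is \textbf{single-minded} if $\mathcal S_i$ consists of
the supersets of one bundle. It is \textbf{quasilinear} if $w_i$ is constant, and the constant
is then called its \textbf{value}.
\end{defn}

We write $\mathcal D^{single}$ for the set of single-minded preferences and $\mathcal D^{QL}$
for the set of quasilinear dichotomous preferences. A \textbf{dichotomous domain} contains only
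dichotomous preferences. A dichotomous agent \textbf{wins} if her bundle is acceptable, and
\textbf{loses} otherwise. At a given payment, she cares only about whether she wins. By
\eqref{eq:ir}, a loser in a desirable mechanism pays zero.

\section{The results}

Theorems \ref{th:imp}--\ref{th:tight} carry the same numbers as in the arXiv version of
\citet{MM21}. They are proved in the appendix, without appeal to any outside result.

\subsection{An impossibility result}

\begin{theorem}[Impossibility]\label{th:imp}
Let $n\ge3$, $m\ge2$ and $\mathcal T\supseteq\mathcal D^{single}$. There is no desirable
mechanism on $\mathcal T^n$.
\end{theorem}

The proof looks at the profile of Example \ref{ex} and at the two profiles in which one local
bidder switches to a quasilinear bid of 1. Any further agents are copies of the global bidder.
Only five preferences appear, so the conclusion holds on every domain that contains those five.
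Incentive compatibility is used once for each local bidder.

\subsection{Positive income effect and possibility}

\begin{defn}
A mechanism is a \textbf{GVCG mechanism} if, for all $R$ and $i$,
\begin{align*}
f(R)&\in\arg\max_{A\in\mathcal X}\sum_{j\in N}WP(A_j,0;R_j),\\
p_i(R)&=\max_{A\in\mathcal X}\sum_{j\ne i}WP(A_j,0;R_j)-\sum_{j\ne i}WP(f_j(R),0;R_j).
\end{align*}
Ties may be broken in any way.
\end{defn}

A dichotomous preference has \textbf{positive income effect} if $w_i$ is non-increasing. A
dichotomous domain has positive income effect if all its members do. This excludes the local
bidders of Example \ref{ex}.

\begin{theorem}[Possibility]\label{th:pos}
On a dichotomous domain with positive income effect, every GVCG mechanism is desirable.
\end{theorem}

\begin{theorem}[Uniqueness]\label{th:uni}
On a dichotomous domain containing $\mathcal D^{QL}$, every desirable mechanism is a GVCG
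mechanism. Hence, if the domain also has positive income effect, a mechanism is desirable if
and only if it is a GVCG mechanism.
\end{theorem}

Malik and Mishra state the second sentence of Theorem \ref{th:uni}. We separate out the first
because this direction makes no use of income effects, either in their argument or in ours.

\subsection{Tightness of results}

The last theorem adds one non-dichotomous preference to the domain.

\begin{defn}
A classical preference $R_0$ satisfies
\begin{enumerate}
\item \textbf{heterogeneous demand} if $WP(\{a\},0;R_0)\ne WP(\{b\},0;R_0)$ for some
$a,b\in M$;
\item \textbf{strict decreasing marginal WP} if, for all $a,b\in M$,
\[WP(\{a,b\},0;R_0)<WP(\{a\},0;R_0)+WP(\{b\},0;R_0);\]
\item \textbf{strict positive income effect} if, for all $a,b\in M$, $t'>t$ and $\delta>0$,
\[(\{b\},t')\,I_0\,(\{a\},t)\quad\text{implies}\quad(\{b\},t'-\delta)\,P_0\,(\{a\},t-\delta).\]
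\end{enumerate}
\end{defn}

\begin{theorem}[Tightness]\label{th:tight}
Let $n\ge4$ and $m\ge2$, and let $R_0$ satisfy these three conditions. If
$\mathcal T\supseteq\mathcal D^{QL}\cup\{R_0\}$, there is no desirable mechanism on
$\mathcal T^n$.
\end{theorem}

The proof sets two agents of type $R_0$ against a global bidder. Each of the two can obtain the
better object by misreporting. Whoever receives the worse object must therefore get it at a
price low enough to attract a quasilinear type who ought to lose. As in the original paper,
three agents suffice when $m=2$.

\section{Related Literature}\label{sec:lit}

The closest work is \citet{MM21}, which contains the only earlier proof of Theorem \ref{th:imp}
that we know of. We take from it the market with local and global bidders, the buy-out trade,
and the device of replacing a winner by a quasilinear type whose value lies between her payment
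and her willingness to pay. The profile used for Theorem \ref{th:tight}, including the fourth
agent who absorbs the spare objects, is also theirs.

The willingness to pay in Example \ref{ex} follows the pattern of the zero-revenue VCG example
of \citet{AM06}. The weights in Lemma \ref{lem:eff} are, up to a constant for each agent, the
Hicksian valuations of \citet{BEJKT20}, which build on the compensation functions of
\citet{DG85}. That lemma is a form of the familiar compensation test, and we claim no novelty
for it. The payment step in the proof of Theorem \ref{th:uni} is the usual critical-value
argument, as in \citet{LOS02}.

Without quasilinearity, desirable mechanisms exist for a single object \citep{SS08} and for
unit-demand agents \citep{DG85,MS15}. Impossibility theorems for agents who demand several
objects or units were proved by \citet{KS16} and \citet{B20}; see also \citet{SKS25}. These
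papers work with other preference domains. \citet{L18} studies single-minded bidders with hard
budget constraints, which fall outside the classical model.

\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{th:imp}}\label{app:imp}

Fix distinct objects $a_1,a_2$. We define preferences $G,Q_1,Q_2,L_1,L_2$ by utility functions.
In each of them, an unacceptable bundle at payment $t$ gives utility $-t$. The rest is given in
the table.
\begin{center}
\begin{tabular}{c|c|c}
Preference & Acceptable bundles & Utility of an acceptable bundle at payment $t$\\
\hline
$G$ & those containing $a_1$ and $a_2$ & $5-t$\\
$Q_i$ & those containing $a_i$ & $1-t$\\
$L_i$ & those containing $a_i$ & $1-\min\{t,\,t/5\}$
\end{tabular}
\end{center}
Each entry in the last column is continuous, strictly decreasing, onto $\mathbb R$, and greater
than $-t$. So all five preferences are classical and single-minded. (For $L_i$, the willingness
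to pay is $w_i(t)=\max\{1,5+4t\}$.)

Suppose a desirable mechanism exists. Agents $3,\ldots,n$ report $G$ throughout, and we name a
profile by the reports of agents 1 and 2.

\step{Step 1.} \emph{At $(Q_1,L_2)$, agent 1 gets $a_1$.} Suppose she does not.
\begin{itemize}
\item If no agent $k\ge3$ holds both $a_1$ and $a_2$, then $a_1$ is unallocated or is of no use
to its holder. Give it to agent 1 and charge her 1 more.
\item If some agent $k\ge3$ holds both, then agent 2 loses, and so pays 0 by IR and no subsidy.
Take both objects from $k$ and lower her payment by 5. Give $a_1$ to agent 1 and charge her 1
more. Give $a_2$ to agent 2 and charge her 5.
\end{itemize}
In either case no utility changes and revenue rises by 1, contrary to Pareto efficiency.

\step{Step 2.} \emph{At $(L_1,L_2)$, each agent $i\in\{1,2\}$ gets $a_i$ and pays between $0$
and $1$.} By Step 1 and IR, agent 1 can get $a_1$ for at most 1 by reporting $Q_1$. By DSIC, her
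utility at $(L_1,L_2)$ is therefore at least $4/5$. Her payment is non-negative, so this is
possible only if she gets $a_1$ and pays at most 1. The same argument, with the indices 1 and 2
exchanged, applies to agent 2.

\step{Step 3.} By Step 2, agents 1 and 2 have utility at most 1 at $(L_1,L_2)$. Move each of
them to $(\emptyset,-1)$, which gives utility 1. This lowers revenue by at most $2+2$. Give
$a_1$ and $a_2$ to agent 3, who held neither, and charge her 5 more. Nobody is worse off and
revenue rises by at least 1, contrary to Pareto efficiency. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:pos}}

Fix a profile of dichotomous preferences and put $v_i=w_i(0)$. Call a set $U$ of agents
\emph{feasible} if it is the set of winners of some allocation. Subsets of feasible sets are
feasible. For weights $x=(x_i)_{i\in N}$, write $x(U)=\sum_{i\in U}x_i$, and call a feasible set
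\emph{$x$-optimal} if it maximizes $x(U)$ among feasible sets. An allocation satisfies the GVCG
allocation condition exactly when its set of winners is $v$-optimal.

Given an outcome profile $z=(z_i)_{i\in N}$, define $\tau_i$ by $(\emptyset,\tau_i)\,I_i\,z_i$,
and put $s_i=w_i(\tau_i)$.

\begin{lemma}\label{lem:eff}
The outcome profile $z$ is Pareto efficient if and only if its set $W$ of winners is
$s$-optimal.
\end{lemma}

\begin{proof}
Agent $i$ is exactly as well off as at $z_i$ if she loses and pays $\tau_i$, or wins and pays
$\tau_i+s_i$. Among outcome profiles with winners $U$ that leave nobody worse off, the highest
revenue is therefore $\tau(N)+s(U)$. It is attained only when every agent is indifferent. The
revenue of $z$ is $\tau(N)+s(W)$. So $z$ is dominated exactly when $s(U)>s(W)$ for some
feasible $U$.
\end{proof}

Now consider a GVCG mechanism. Its payments are non-negative by definition. Fix $R$ and $i$, and
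write $v_j(A)=WP(A,0;R_j)$. Let $(A,p)$ be the outcome of $i$ when she reports truthfully, and
$(A',p')$ her outcome after some misreport. If her report leads to the allocation $B$, then
$v_i(B_i)$ minus her payment equals
\[
\sum_{j\in N}v_j(B_j)-\max_{C\in\mathcal X}\sum_{j\ne i}v_j(C_j).
\]
The second term does not depend on her report. Truth-telling maximizes the first term and makes
it at least as large as the second. Hence
\begin{equation}\label{eq:vcg}
v_i(A)-p\ \ge\ \max\{0,\ v_i(A')-p'\}.
\end{equation}
This gives IR. If $v_i(A')\le p'$, then $(A,p)\,R_i\,(\emptyset,0)\,R_i\,(A',p')$. Otherwise
$v_i(A')>p'\ge0$ and $v_i(A)>p\ge0$. Then both bundles are acceptable, and \eqref{eq:vcg} says
that $p\le p'$. So the mechanism is DSIC.

For efficiency, let $W$ be the set of winners at $R$. A loser pays 0, so $\tau_i=0$ and
$s_i=v_i$. A winner has $\tau_i\le0$ by IR, so $s_i\ge v_i$ by positive income effect. For every
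feasible $U$, it follows that
\[
s(W)-s(U)=s(W\setminus U)-s(U\setminus W)\ \ge\ v(W\setminus U)-v(U\setminus W)=v(W)-v(U)\ \ge\ 0.
\]
Lemma \ref{lem:eff} completes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:uni}}

The next lemma holds on any domain.

\begin{lemma}\label{lem:switch}
Suppose a desirable mechanism gives agent $i$ the outcome $(A,p)$ at $R$. Let
$Q\in\mathcal T\cap\mathcal D^{QL}$ have value $q>p$, and let $A$ be acceptable for $Q$. Then
$i$ wins at $(Q,R_{-i})$.
\end{lemma}

\begin{proof}
An agent of type $Q$ gets utility $q-p>0$ by reporting $R_i$. Losing gives her utility 0.
\end{proof}

Take a desirable mechanism, and keep the notation $v$, $s$, $W$ introduced above. To
\emph{give agent $i$ the value $q>0$} means to replace her preference by the quasilinear one
with value $q$ and the same acceptable bundles. This does not change the feasible sets.

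\step{Step 1.} \emph{At every profile, $W$ is $v$-optimal.} Otherwise, choose a counterexample
with the fewest non-quasilinear agents, and let $U$ be $v$-optimal there. Then $v(U)>v(W)$,
while $s(U)\le s(W)$ by Lemma \ref{lem:eff}. So $s_i\ne v_i$ for some $i$ who belongs to exactly
one of $U$ and $W$. This agent is not quasilinear, and $\tau_i\ne0$. By \eqref{eq:ir}, she must
be a winner who pays some $p<v_i$. In particular, $i\notin U$.

Give her a value in $(p,v_i)$, and let $v'$ and $W'$ be the new weights and winners. By Lemma
\ref{lem:switch}, $i\in W'$. Therefore
\[
v'(W')<v(W')\le v(U)=v'(U).
\]
This is a counterexample with fewer non-quasilinear agents, a contradiction.

\step{Step 2.} \emph{Payments are GVCG payments.} Fix a profile and an agent $i$ who pays $p$.
Her GVCG payment is
\[
\pi=\max\{v(U):U\text{ feasible},\ i\notin U\}-v(W\setminus\{i\})\ \ge\ 0.
\]
If she loses, then $\pi=0=p$ by Step 1. Suppose she wins. Then $W$ is a best feasible set among
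those containing her, and it remains so if we give her any value $q$. By Step 1, she then wins
if $q>\pi$ and loses if $q<\pi$. If $p<\pi$, a value $q\in(p,\pi)$ contradicts Lemma
\ref{lem:switch}. If $p>\pi$, then by reporting a value $q\in(\pi,p)$ she wins and pays at most
$q<p$, contrary to DSIC. Hence $p=\pi$.

The second sentence of the theorem now follows from Theorem \ref{th:pos}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:tight}}

Suppose a desirable mechanism exists. In this proof, write $v(S)=WP(S,0;R_0)$. Let $Q(S,q)$ be
the quasilinear single-minded preference with value $q$ for the supersets of $S$. Choose objects
$a,b$ with $\alpha:=v(\{a\})<\beta:=v(\{b\})$, and a number $V$ with
\[
\beta\le v(\{a,b\})<V<\alpha+\beta.
\]
Note that $\alpha>0$. We have $(\{b\},\beta)\,I_0\,(\{a\},\alpha)\,I_0\,(\emptyset,0)$. Strict
positive income effect with $\delta=\alpha+\beta-V$, together with monotonicity, gives
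\begin{equation}\label{eq:pie}
(\{b\},V-\alpha)\ P_0\ (\{a\},V-\beta)\ P_0\ (\emptyset,0).
\end{equation}

We consider only the following profiles. Agents 1 and 2 are \emph{local}: each reports $R_0$ or
some $Q(S,q)$ with $\emptyset\ne S\subseteq\{a,b\}$ and $0<q<V$. If $m>2$, agent 4 reports
$Q(M\setminus\{a,b\},H)$, with $H$ fixed in Step 1. All remaining agents, including agent 3, are
\emph{global} and report $Q(\{a,b\},V)$.

\step{Step 1.} \emph{Local and global agents receive subsets of $\{a,b\}$.} We may assume $m>2$.
Choose $K\ge\max\{V,v(M)\}$ with $(\emptyset,-K)\,R_0\,(M,0)$, and put $H=2Kn$. By
\eqref{eq:ir}, each agent other than 4 pays between 0 and $K$. Her outcome is no better for her
than $(M,0)$, and hence no better than $(\emptyset,-K)$. If agent 4 lost, we could move everyone
else to $(\emptyset,-K)$ and sell $M$ to agent 4 for $H$. Revenue would rise by at least
$H-2K(n-1)>0$, contrary to efficiency. So agent 4 always wins.

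\step{Step 2.} \emph{Suppose each local agent is quasilinear or receives nothing, and some local
agent wins. Then the values of the local winners sum to at least $V$.} Indeed, no global agent
wins. We can take $a$ and $b$ from their holders, lower the payment of each local winner by her
value, and sell the pair to agent 3 for $V$. Nobody is worse off, so revenue cannot rise.

\step{Step 3.} \emph{Let $\{i,j\}=\{1,2\}$ and $\{x,y\}=\{a,b\}$. Suppose $i$ reports
$Q(\{x\},q)$ and $j$ reports $R_0$. Then $i$ loses if $q+v(\{y\})<V$ and wins if
$q+v(\{y\})>V$.}

First suppose that $j$ receives a non-empty bundle $S$. She pays at most $v(S)<V$. By Lemma
\ref{lem:switch}, she wins on switching to $Q(S,r)$, for any $r\in(v(S),V)$. If $x\in S$, she is
then the only local winner, contrary to Step 2. So $S=\{y\}$, and Step 2 gives $q+r\ge V$ for
all such $r$. Thus $j$ never holds $x$, and she holds $y$ only if $q+v(\{y\})\ge V$.

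If $q+v(\{y\})<V$, then $j$ receives nothing. Since $q<V$, Step 2 shows that $i$ loses.

Now let $q+v(\{y\})>V$, and suppose $i$ loses. If no global agent wins, then $x$ is unallocated
or is of no use to its holder, and we can sell it to $i$ for $q$. If a global agent wins, then
$j$ has the outcome $(\emptyset,0)$. We can buy the pair back for $V$, sell $x$ to $i$ for $q$,
and sell $y$ to $j$ for $v(\{y\})$. In both cases nobody is worse off and revenue rises, a
contradiction.

\step{Step 4.} Let both local agents report $R_0$. By \eqref{eq:pie} and continuity, there is
$q\in(V-\alpha,V)$ with $(\{b\},q)\,P_0\,(\{a\},V-\beta)$. By Step 3 and IR, either local agent
can get a bundle containing $b$ for at most $q$ by reporting $Q(\{b\},q)$. By DSIC, each of them
strictly prefers her truthful outcome to $(\{a\},V-\beta)$, and hence to $(\emptyset,0)$. As
there are no subsidies, both receive non-empty bundles. So one of them receives exactly $\{a\}$,
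at a price $p<V-\beta$. Let her switch to $Q(\{a\},q')$ with $p<q'<V-\beta$. She wins by Lemma
\ref{lem:switch} and loses by Step 3, a contradiction. \hfill$\blacksquare$

\end{document}
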